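# Hollowness in $pp$ and $p\bar p$ scattering from analyticity, for an arbitrary real part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollowness, a depletion of the inelasticity profile in head-on collisions, has so far been inferred with a model for the real part of the elastic amplitude or with the assumption that this part is small. We show that analyticity in the energy makes both unnecessary. For any causal and unitary amplitude with a central absorptive profile, subject to one convergence condition, we derive an exact sum rule for the energy average of the hollow. The $C$-even real part cancels from it. An excess over the black disk limit, on energy average, therefore forces hollowness unless the $C$-odd real part exceeds an explicit threshold. We also prove a version for a finite energy interval, and show that the same excess rules out analytic crossing-even eikonal, Glauber and coupled-channel optical models. Examples show that the conditions cannot be dropped. The results contain the hollowness criterion of the dipole Regge model of Broniowski, Jenkovszky, Ruiz Arriola and Szanyi as an energy average valid for general amplitudes.

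## I. Introduction

High-energy elastic scattering gives access to the probability of an inelastic collision at a given impact parameter $b$, the overlap function of Van Hove [1]. Up to the LHC this profile was found to be largest at $b=0$. If the absorptive part of the amplitude passes the black disk limit and the real part is negligible, unitarity moves the maximum to $b>0$ [2,3,4]. This effect is called hollowness.

Broniowski, Jenkovszky, Ruiz Arriola and Szanyi [5] found hollowness above $\sqrt s\simeq3$ TeV in a fit with a dipole Pomeron and odderon, where the Regge signature factors supply the phase. They left open how far the result depends on the model, and whether an analytic geometric model could replace it. Later analyses of the 13 TeV data reported a small excess over the black disk limit [6] and a significant hollow [7]. The excess is, however, comparable to the normalization error [8].

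The main theoretical difficulty is the real part. Different choices of the phase lead to different conclusions [9]. Petrov and Samokhin [10] showed that at real energies a peripheral real part can cancel the hollow, even when the absorptive part is central and exceeds the black disk limit. The arguments on the other side test particular parametrizations [6,7] or rely on the real part being small, most recently in Ref. [11]. We know of no result that covers an arbitrary real part.

In this paper we obtain such a result. Of the Regge framework we keep only analyticity and crossing, and we add unitarity. We prove the following.

1. A positively weighted energy average of the hollow is fixed exactly by the absorptive part and the $C$-odd real part (Theorem 1).
2. The conclusion survives, with an explicit error, when the profile is known only on a finite energy interval (Theorem 2).
3. Analytic crossing-even geometric models obey the black disk limit on energy average (Theorem 3).

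Together these give a finite-energy criterion, Eq. (18), which we apply to the fit of Ref. [5].

## II. The basics

### A. Impact parameter profiles

We neglect spin, as in Ref. [5]. With $h(b,s)$ the impact parameter amplitude and $p$ the CM momentum, write

$$S(s,b)=1+2ip\,h(b,s)=1-u(s,b)+iv(s,b).\tag{1}$$

Here $u$ is the absorptive part and $v$ is the real part. The profiles are

$$\sigma_{\rm tot}(b)=2u,\qquad\sigma_{\rm el}(b)=u^2+v^2,\qquad\sigma_{\rm in}(b)=1-|S|^2.\tag{2}$$

Unitarity gives $|S|\le1$, hence $0\le u\le2$. The black disk limit is $u=1$. Subscripts $0$ and $b$ will denote values at the center and at a fixed $b>0$. A prime denotes $\partial/\partial b^2$ at $b=0$.

We measure the hollow either by its depth or by its curvature:

$$\begin{aligned}&\text{depth:}&&H=\sigma_{\rm in}(b)-\sigma_{\rm in}(0),&&N=S_b+S_0,&&D=S_b-S_0,\\&\text{curvature:}&&H=\sigma_{\rm in}',&&N=2S_0,&&D=S'.\end{aligned}\tag{3}$$

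In both versions hollowness means $H>0$, and

$$H=-{\rm Re}\,(ND^*),\qquad|N|\le2.\tag{4}$$

Also, ${\rm Re}\,D$ equals $u_0-u_b$ or $-u'$, respectively. Thus ${\rm Re}\,D\ge0$ says that the absorptive profile is central.

Written out, the depth is

$$H=(u_0+u_b-2)(u_0-u_b)+v_0^2-v_b^2.\tag{5}$$

The last term is the one that cancels the hollow in Ref. [10].

### B. Analyticity and crossing

At high energy we identify $s$ with the crossing-odd variable. We assume throughout:

**(A)** At the impact parameters considered, $S(s,b)$ is analytic for ${\rm Im}\,s>0$ and satisfies $|S|\le1$ there. It is continuous up to the real axis, except possibly at $s=0$. For $s>0$ its boundary values are

$$S(s,b)=S_{pp}(s,b),\qquad S(-s,b)=S_{p\bar p}(s,b)^*.\tag{6}$$

In the curvature version, $S'$ is also analytic, bounded and continuous in the same sense.

This is the usual statement of causality and unitarity at fixed $b$ [12], and the counterpart of the fixed-$t$ dispersion relations invoked in Ref. [5]. We take it as a hypothesis and do not derive it from field theory. The amplitude is called crossing-even if $S_{pp}=S_{p\bar p}$.

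For $\lambda>0$ define

$$\langle F\rangle_\lambda=\frac1\pi\int_{-\infty}^{\infty}\frac{\lambda\,ds}{s^2+\lambda^2}\,F(s).\tag{7}$$

For a real quantity such as $u$ or $H$, this is the mean of the $pp$ and $p\bar p$ values, averaged with the weight $d\ln s/[\pi\cosh\ln(s/\lambda)]$. Half of the weight lies within a factor 1.55 of $\sqrt s=\sqrt\lambda$.

A function that is bounded and analytic in the upper half-plane obeys Poisson's formula $F(i\lambda)=\langle F\rangle_\lambda$ [13]. Therefore

$$S(i\lambda,b)=1-U_b+iV_b,\qquad U_b=\langle u_b\rangle_\lambda,\qquad V_b=\frac1\pi\int_0^\infty\frac{\lambda\,ds}{s^2+\lambda^2}\,\big[v_{pp}-v_{p\bar p}\big](s,b).\tag{8}$$

Only the $C$-odd real part enters $V_b$.

## III. The dispersive sum rule

### A. Derivation

The hollow is quadratic in the amplitude and has no linear dispersion relation. By Eq. (4), however, $-H/|D|^2$ is the real part of $N/D$. A central absorptive profile keeps this ratio free of poles. The precise condition is:

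**(C)** ${\rm Re}\,D\ge0$ at all real energies, and $\langle1/|D|\rangle_\lambda<\infty$.

Convergence for one $\lambda$ implies convergence for all. Since $|D|\ge{\rm Re}\,D$, it is enough that ${\rm Re}\,D\ge{\rm const}\cdot\min(|s|^\Delta,|s|^{-\Delta})$ with a positive constant and some $\Delta<1$. This sufficient condition involves only the absorptive part.

**Theorem 1.** *Under (A) and (C), for every $\lambda>0$,*

$$\left\langle\frac{H}{|D|^2}\right\rangle_\lambda=Q(\lambda)\equiv-{\rm Re}\,\frac{N(i\lambda)}{D(i\lambda)}.\tag{9}$$

*In the depth and curvature versions, respectively,*

$$Q=\frac{(U_0+U_b-2)(U_0-U_b)+V_0^2-V_b^2}{(U_0-U_b)^2+(V_0-V_b)^2},\qquad Q=2\,\frac{(U_0-1)|U'|-V_0V'}{U'^2+V'^2}.\tag{10}$$

*If $Q(\lambda)>0$ for some $\lambda$, then $H\ge Q|D|^2>0$ on a set of energies of positive measure, in at least one of the two reactions.*

*Proof.* The function ${\rm Re}\,D$ is bounded and harmonic with non-negative boundary values, so ${\rm Re}\,D\ge0$ in the half-plane. If $D$ vanished at an interior point, the minimum principle would give ${\rm Re}\,D\equiv0$ and then $D\equiv0$, contrary to (C). Hence $D$ has no zeros there.

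For $\epsilon>0$ the function $N/(D+\epsilon)$ is analytic and bounded by $2/\epsilon$. Poisson's formula gives

$$\frac{N(i\lambda)}{D(i\lambda)+\epsilon}=\left\langle\frac N{D+\epsilon}\right\rangle_\lambda .$$

On the real axis $|D+\epsilon|\ge|D|$, so the integrand is dominated by the integrable function $2/|D|$. Let $\epsilon\to0$, take the real part, and use Eq. (4). This gives Eq. (9). Inserting Eq. (8), with $U'\le0$, gives Eq. (10). The last statement holds because a function cannot lie below its average almost everywhere. ∎

For a crossing-even amplitude $V=0$, and the curvature version reads

$$\boxed{\;\left\langle\frac{\sigma_{\rm in}'}{|S'|^2}\right\rangle_\lambda=\frac{2\,\big[\langle u_0\rangle_\lambda-1\big]}{\langle-u'\rangle_\lambda}\;}\tag{11}$$

In Ref. [5] the condition $u_0>1$ is equivalent to hollowness only when the real part is dropped. Equation (11) makes the equivalence exact for energy averages. The real part may have any size, any dependence on $b$, and any variation with energy that (A) allows.

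Three consequences follow.

*Depth.* In the crossing-even case, suppose $U_0>1$ and (C) holds at a radius where $U_b=1$. Then $Q=1$, so at some energies

$$\sigma_{\rm in}(b)-\sigma_{\rm in}(0)\ge|S_b-S_0|^2\ge(u_0-u_b)^2.\tag{12}$$

An energy-independent imaginary amplitude gives equality, so the constant is optimal.

*Odderon.* At the same radius, with an odderon present, $Q>0$ if and only if $V_b^2<(U_0-1)^2+V_0^2$. In the curvature version, $U_0>1$ and $U'<0$ give $Q>0$ whenever $V_0V'\le0$. A $C$-odd real part whose averaged magnitude decreases away from the center thus cannot remove the hollow.

*Peripheral elastic scattering.* Equation (2) gives $2\,{\rm Re}\,D=\sigma_{\rm el}(0)-\sigma_{\rm el}(b)-H$. If both $\sigma_{\rm el}$ and $\sigma_{\rm in}$ are central at all energies, then ${\rm Re}\,D\ge0$ holds automatically, and Eq. (9) gives $Q\le0$. Subject only to the convergence in (C), $Q>0$ therefore implies that elastic or inelastic collisions are peripheral at some energy. These are the alternatives advocated in Refs. [14] and [5], respectively.

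### B. Zeros of the $S$ matrix

The proof of Theorem 1 works at any point $z$ of the upper half-plane, with the Poisson kernel of that point. In the depth version, suppose that (C) holds and $H\le0$ at all energies. Then ${\rm Re}\,(N/D)\ge0$ everywhere. Since $N=2S_b-D$, this means

$${\rm Re}\,\frac{S_b}{D}\ge\frac12,\qquad{\rm Im}\,z>0.\tag{13}$$

So $S_b=D\cdot(S_b/D)$ has no zeros and $|\arg S_b|<\pi$. An amplitude that is never hollow is thus necessarily an eikonal, $S_b=e^{i\chi}$, with $\chi$ analytic and $|{\rm Re}\,\chi|<\pi$.

Conversely, if $S_b(z)=0$, then $N/D=-1$ at $z$, and Eq. (12) holds at some real energies. Under (C), a single zero of the $S$ matrix in the upper half-plane forces hollowness, whatever the odderon. The mechanism is that of Rouché's theorem.

### C. A finite energy interval

Condition (C) refers to all energies, including those where nothing is known. It can be localized. Let

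$$W=\{s\ {\rm real}:\ \lambda e^{-L}\le|s|\le\lambda e^{L}\},\qquad\tau=\frac4\pi\arctan e^{-L}.\tag{14}$$

The number $\tau$ is the weight of the complement of $W$ in Eq. (7).

**Theorem 2.** *Assume (A). Let ${\rm Re}\,D\ge d>0$ on $W$ and ${\rm Re}\,D\ge-c$ on the rest of the real axis, with $c\ge0$. If $\tau<d/[2(d+c)]$ and the right-hand side below is positive, then*

$$\max_W\frac H{|D|^2}\ \ge\ Q(\lambda)-\frac{8(d+c)}{d^2}\,\tau.\tag{15}$$

In the depth version, unitarity always allows $c=2$.

*Proof.* Let $\varpi(z)$ be the bounded harmonic function with boundary values $0$ on $W$ and $1$ elsewhere. Then $\varpi(i\lambda)=\tau$, and Poisson's formula gives

$${\rm Re}\,D(z)\ge d-(d+c)\,\varpi(z).$$

Put $\kappa=d/[2(d+c)]$ and $G=\{z:\varpi(z)<\kappa\}$. The set $G$ contains $i\lambda$. Its boundary consists of $W$ and of the level curves $\varpi=\kappa$.

On $G$ and on these curves ${\rm Re}\,D\ge d/2$. Hence $\Phi=-{\rm Re}\,(N/D)$ is harmonic in $G$ and $|\Phi|\le4/d$.

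Let $M=\max(0,\max_WH/|D|^2)$, and consider

$$\Phi-M-\frac4d\,\frac\varpi\kappa .$$

This function is bounded and harmonic in $G$. It is non-positive on the level curves, where $\varpi=\kappa$. It is non-positive in the interior of $W$, where $\Phi=H/|D|^2$ and $\varpi=0$. By Lindelöf's maximum principle, which allows finitely many exceptional boundary points for a bounded function [15], it is non-positive in $G$.

At $z=i\lambda$ this gives $M\ge Q-4\tau/(d\kappa)$. When this bound is positive, $M$ equals the maximum in Eq. (15). ∎

One can also state the input pointwise, with no assumption outside $W$ beyond (A).

**Corollary.** *Let a crossing-even amplitude satisfy $u_0-u_b\ge d>0$ and $u_0+u_b\ge2+2\eta$ on $W$, with $\eta>0$. If*

$$L\ge\ln\frac{102}{\eta\,d^2},\tag{16}$$

*then $\sigma_{\rm in}(b)-\sigma_{\rm in}(0)\ge\eta d^2/2$ at some energy in $W$.*

*Proof.* Unitarity gives $\eta\le1$ and $d\le2$, and we take $c=2$. Equation (16) implies $\tau\le(4/\pi)e^{-L}\le\eta d^2/80$, which is below $d/[2(d+2)]$.

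Since $u\ge0$ outside $W$, we have $U_0+U_b-2\ge2\eta-4\tau>0$. Also $0<U_0-U_b\le2$. Hence $Q\ge\eta-2\tau$.

The error term in Eq. (15) is at most $32\tau/d^2$, and $2\tau\le8\tau/d^2$. The right-hand side of Eq. (15) is therefore at least $\eta-40\tau/d^2\ge\eta/2$. Finally, $|D|\ge d$ on $W$. ∎

If the two inequalities hold at all high energies, hollowness recurs in every interval of $\ln s$ of length $2L$. The constant in Eq. (16) is a worst case. For $c=0$, $U_0-U_b=d$ and $U_0+U_b-2=0.2$, Eq. (15) needs only $\tau<0.025$, a range of about 50 in $\sqrt s$.

## IV. Hollowness analysis

### A. Geometric models

Folding of one-body densities cannot produce a hollow [4], but geometric models with correlated hot spots can [16]. An eikonal can also pass the black disk limit if ${\rm Re}\,\chi$ exceeds $\pi/2$ [4]. Khoze, Martin and Ryskin [8] argued from an estimate of the even-signature phase that this would require a large odderon. We now prove an exact version of their statement, valid for any energy dependence.

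We call a crossing-even amplitude obeying (A) *geometric* if it has one of the following forms.

- **(a)** $S=e^{i\chi}$, with $\chi$ analytic in the upper half-plane and $\chi(-s^*)=-\chi(s)^*$. The dependence on $b$ is arbitrary.
- **(b)** An average of products of such factors, with non-negative, energy-independent weights. This covers the Good–Walker and Glauber constructions.
- **(c)** $S=\langle p|\,{\rm T}\exp[-\int dz\,K(z,b,s)]\,|p\rangle$, with T the ordering along the longitudinal coordinate $z$. The finite matrix $K$ is integrable and even in $z$, analytic in $s$, and obeys $K(-s^*)=K(s)^\dagger$. This covers coupled-channel optical potentials that do not commute at different $z$.

**Theorem 3.** *Every geometric amplitude satisfies $\langle u_b\rangle_\lambda<1$ for all $b$ and $\lambda$.*

*Proof.* By Eq. (8) we must show that $S(i\lambda,b)>0$. In case (a), $i\chi(i\lambda)$ is real, so $S(i\lambda,b)$ is positive. Positivity is preserved by the products and averages in (b).

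In case (c), let $X(z)$ be the ordered exponential from $0$ to $z$, and $Y(z)$ the one from $-z$ to $0$. Then

$$\partial_zX=-K(z)X,\qquad\partial_zY=-YK(-z),\qquad X(0)=Y(0)=1 .$$

At $s=i\lambda$ the matrix $K$ is Hermitian, and it is even in $z$. So $Y^\dagger$ and $X$ solve the same initial value problem, and $X=Y^\dagger$. Since $Y(\infty)$ is invertible, $S=\langle p|Y^\dagger(\infty)Y(\infty)|p\rangle>0$. ∎

If an odderon is added in cases (a) and (b), the $C$-odd part of each total eikonal appears as ${\rm Re}\,\chi(i\lambda)$. The same proof gives $U_b<1$ as long as $|{\rm Re}\,\chi(i\lambda)|<\pi/2$ in every configuration. Amplitudes outside these classes can exceed the limit with no odderon at all, by having a zero on the imaginary $s$ axis. This is what happens in the $U$-matrix scheme [2].

### B. A finite-energy criterion and the Regge fit

Consider a crossing-even amplitude with $u_0\ge1$ for all $s$ above some $s_2$. Equation (7) gives

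$$\frac{\pi\lambda}2\,(U_0-1)=\int_0^\infty\frac{\lambda^2\,ds}{s^2+\lambda^2}\,(u_0-1)\ \longrightarrow\ \int_0^\infty ds\,(u_0-1)\qquad(\lambda\to\infty).\tag{17}$$

The limit follows from dominated convergence below $s_2$ and monotone convergence above it. It may be $+\infty$. If it is positive, then $U_0>1$ for large $\lambda$, and Eq. (11) and Theorem 3 give the following.

**Criterion.** *Let a crossing-even amplitude obey (A), and suppose that*

$$\frac1{s_2}\int_0^{s_2}ds\,u(s,0)>1\qquad\text{and}\qquad u(s,0)\ge1\ \text{ for }s>s_2.\tag{18}$$

*Then it is not geometric. If it also obeys (C) in the curvature version, it is hollow at some energies.*

Equation (17) also limits the scenario of Ref. [10]. In a crossing-even amplitude obeying (A) and (C), an excess that lasts to infinite energy can coexist with a central $\sigma_{\rm in}$ only if it is integrable in $s$. A constant excess is excluded, however small.

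We now turn to the fit of Ref. [5]. With $1-S=-i\int_0^\infty q\,dq\,J_0(bq)\,A/s$, its Pomeron term gives at the center

$$1-S_P(s,0)=\frac{a_P\,(e^{b_P\delta_P}-\varepsilon_P)}{2b_P\,s_{0P}\,\alpha_P'}\left(\frac{-is}{s_{0P}}\right)^{\delta_P}\equiv\left(\frac{-is}{s_*}\right)^{\delta_P}.\tag{19}$$

The tabulated parameters are $a_P=360$, $b_P=4.19$, $\delta_P=0.0293$, $\varepsilon_P=0.278$, $\alpha_P'=0.5069\ {\rm GeV}^{-2}$ and $s_{0P}=100\ {\rm GeV}^2$. The prefactor is then $0.7226$, and $\sqrt{s_*}=2.56$ TeV. Thus $S_P$ has a zero at $s=is_*$, close to the onset of hollowness found numerically in Ref. [5].

The power law (19) eventually violates unitarity, so it cannot be used at all energies. We use it only for the absorptive part between $\sqrt{s_1}=0.546$ TeV and $\sqrt{s_2}=7$ TeV, the range of the fitted differential cross sections. There

$$\frac1{s_2}\int_{s_1}^{s_2}ds\,u(s,0)=\frac{\cos(\pi\delta_P/2)}{1+\delta_P}\left(\frac{s_2}{s_*}\right)^{\delta_P}\left[1-\left(\frac{s_1}{s_2}\right)^{1+\delta_P}\right]=1.024.\tag{20}$$

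Lower energies contribute a non-negative amount to Eq. (18).

Now take any crossing-even amplitude obeying (A) whose $u(s,0)$ agrees with Eq. (19) to 2% in this range, and does not fall below 1 at higher energies. By Eq. (20) it meets the criterion. It is not geometric, and under (C) it is hollow at some energies. Neither the pole structure nor the Regge phase is needed. For amplitudes of this kind, the question of Ref. [5] about an analytic geometric model has a negative answer.

The 13 TeV data give a smaller central value than this fit. Reference [6] finds $u_0$ between 1.015 and 1.024. Reference [8] finds 1.026, with a normalization error of about 3%. For growth as $s^\delta$, Eq. (18) requires $u(s_2,0)>1+\delta$, which is about 1.03. The present data therefore lie at the threshold and do not decide the matter.

### C. Necessity of the conditions

In the examples below $g(b)>0$ is decreasing and $0<\xi<1$.

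*Convergence in (C).* Take the quasi-$U$-matrix form (for such schemes see Ref. [17])

$$S=\frac{1-\xi Z}{1+Z},\qquad Z=g(b)(-is)^\Delta,\qquad0<\Delta\le1.\tag{21}$$

It obeys (A). Its absorptive part increases with $|Z|$, so it is central, and it tends to $1+\xi$. With $\theta=\pi\Delta/2$, Eq. (4) gives

$$\frac H{|D|^2}=\frac{2\cos\theta\,\big(\xi g_0g_b|s|^\Delta-|s|^{-\Delta}\big)-(1-\xi)(g_0+g_b)}{(1+\xi)(g_0-g_b)}.\tag{22}$$

For $\Delta<1$, (C) holds and the profile is hollow at all high energies. Using $\langle|s|^{\pm\Delta}\rangle_\lambda=\lambda^{\pm\Delta}/\cos\theta$, one recovers Eq. (9) directly.

For $\Delta=1$, which corresponds to a spin-2 input, $\langle1/|D|\rangle_\lambda$ diverges logarithmically. Equation (22) is then negative at every energy, despite the permanent excess. The convergence condition thus sits exactly at the boundary of validity.

*Centrality in (C).* Let $S=r(b)(1+isg)/(1-isg)$, with $0<r\le1$ strictly increasing in $b$. Then $1/|D|$ is bounded on the real axis, and $Q=1$ at $\lambda=1/g_b$. Yet $\sigma_{\rm in}=1-r^2$ is central. Here it is the elastic profile, tending to $(1+r)^2$, that becomes peripheral.

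*The odderon threshold.* The constants $S_0=-\xi$ and $S_b=i\xi$ obey (A) and (C). They give $U_0=1+\xi$, $U_b=1$ and $V_b=\xi$, and $H\equiv0$. The threshold stated in Sec. III A is therefore attained.

*The energy average.* The eikonal $S=(1-isg)^{-2}$ has a central $\sigma_{\rm in}$ and

$$u-1=\frac{s^2g^2-1}{(1+s^2g^2)^2}.$$

It exceeds the black disk limit for all $s>1/g$, while the integral in Eq. (17) vanishes. So Theorem 3 has no pointwise version, and the zero threshold for that integral is optimal among geometric amplitudes.

*The error in Theorem 2.* Put $s_+=\lambda e^L$ and

$$F(s)=\frac{-is}{s_++\sqrt{s_+^2-s^2}} .$$

This function is analytic and bounded by 1 in the upper half-plane, and purely imaginary on $W$. Take $S_0=-(1-d/2)F-d/2$ and $S_b=S_0+d$. Then $c=0$ and $H=0$ on $W$, while

$$Q=\frac{2-d}{d}\,F(i\lambda)\simeq\frac{2-d}{2d}\,e^{-L}.$$

The error term in Eq. (15) is about $32e^{-L}/(\pi d)$. For $c=0$ its dependence on $L$ and on small $d$ is therefore optimal, and its constant is within a factor of about ten.

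## V. Conclusions

At a single energy, the real part of the amplitude can hide a hollow. Analyticity prevents it from doing so at all energies. When the absorptive profile is central and condition (C) holds, the weighted average of the hollow equals an explicit expression from which the $C$-even real part has cancelled. The criterion used in the dipole Regge model of Ref. [5] thereby becomes an exact statement about general causal and unitary amplitudes. The same averaged excess over the black disk limit excludes analytic crossing-even geometric models, a much wider class than the folding models considered there.

The results have definite limits. They rest on analyticity at fixed $b$. They guarantee hollowness on a set of energies rather than at a prescribed one, and, in the presence of an odderon, in at least one of the two reactions. Their input is the absorptive part, which must still be extracted from cross sections, although the phase enters that extraction only at second order where it is small. We do not claim that the present LHC data establish hollowness. In the crossing-even case, what remains to be determined is whether the absorptive profile stays central and above the black disk limit.

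## References

[1] L. Van Hove, Rev. Mod. Phys. **36**, 655 (1964).

[2] S. M. Troshin and N. E. Tyurin, Int. J. Mod. Phys. A **22**, 4437 (2007).

[3] I. M. Dremin, Phys. Usp. **58**, 61 (2015).

[4] E. Ruiz Arriola and W. Broniowski, Phys. Rev. D **95**, 074030 (2017), arXiv:1609.05597.

[5] W. Broniowski, L. Jenkovszky, E. Ruiz Arriola and I. Szanyi, Phys. Rev. D **98**, 074012 (2018), arXiv:1806.04756.

[6] A. Alkin, E. Martynov, O. Kovalenko and S. M. Troshin, arXiv:1807.06471.

[7] T. Csörgő, R. Pasechnik and A. Ster, arXiv:1910.08817.

[8] V. A. Khoze, A. D. Martin and M. G. Ryskin, Phys. Lett. B **784**, 192 (2018), arXiv:1806.05970.

[9] W. Broniowski and E. Ruiz Arriola, Acta Phys. Polon. Supp. **10**, 1203 (2017), arXiv:1708.00402.

[10] V. A. Petrov and A. P. Samokhin, Int. J. Mod. Phys. Conf. Ser. **47**, 1860097 (2018), arXiv:1801.03809.

[11] S. M. Troshin and N. E. Tyurin, arXiv:2601.13543.

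[12] X. O. Camanho, J. D. Edelstein, J. Maldacena and A. Zhiboedov, JHEP **02** (2016) 020, arXiv:1407.5597.

[13] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chap. I.

[14] V. Kundrát, M. Lokajíček and M. V. Lokajíček, Czech. J. Phys. B **31**, 1334 (1981).

[15] J. B. Garnett and D. E. Marshall, *Harmonic Measure* (Cambridge University Press, 2005), Chap. I.

[16] J. L. Albacete and A. Soto-Ontoso, Phys. Lett. B **770**, 149 (2017), arXiv:1605.09176.

[17] J. R. Cudell, E. Predazzi and O. V. Selyugin, Phys. Rev. D **79**, 034033 (2009), arXiv:0812.0735.
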